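\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,mdframed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pro}{\textup{\textsc{OptimalSequence}}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{\bf The Optimal Query--Welfare Trade-off\\ for Serial Dictatorships}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \pro\ problem of Caragiannis and Rathi, $n$ agents act one after the other, and an ordering of high social welfare must be found by querying their monotone valuations. The best approximation ratio that randomized algorithms attain with polynomially many queries is known to be $\Theta(n\ln\ln n/\ln n)$.

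We determine the randomized query complexity of \emph{every} approximation ratio, up to an absolute constant factor. For ratio $n/c$, where $2\le c\le n$ is an integer, it is
$\Theta(c!/\min\{c^2,n-c+1\})$. For intermediate ratios, the factorial is interpolated linearly. In particular, exhaustive search over $c$ random agents is not query-optimal. We also determine the deterministic query complexity of every integer ratio, again up to a constant factor. As a consequence, the ratio $\Theta(n\ln\ln n/\ln n)$ can be attained with polynomially many queries deterministically, and even truthfully.
\end{abstract}

\section{Introduction}
In a \emph{serial dictatorship}, agents take turns, and each chooses the best action still open to her. The quality of the outcome depends heavily on the order of the turns. Caragiannis and Rathi~\cite{CR} asked how much must be learned about the agents in order to choose a good order. In their problem, \pro, a query reveals the value that an agent obtains when she acts right after a given sequence of other agents. The goal is to order all $n$ agents so that their total value is large. Valuations are \emph{monotone}: additional predecessors never help an agent.

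The main result of~\cite{CR} is that the best approximation ratio of randomized algorithms with polynomially many queries is $\Theta(n\ln\ln n/\ln n)$. It follows from two bounds. Their algorithm {\sc Rand} tries all orderings of $c$ random agents, and attains ratio $n/c$ with $c\cdot c!$ queries. Conversely, $c!/n-1$ queries cannot give a ratio below $n/(c+1)$. For deterministic algorithms with polynomially many queries, they obtain ratio $\varepsilon n$ for every constant $\varepsilon>0$.

These results leave the number of queries needed for ratio $n/c$ undetermined by a factor of about $nc^2$, and the lower bound is void when $c!<n$. They also leave open whether randomization is needed for a sublinear ratio.

\subsection{Our contribution}
For real $t\in(1,n]$, let $R(n,t)$ and $D(n,t)$ be the numbers of queries that randomized and deterministic algorithms need for ratio $n/t$. Let $\Phi$ be the piecewise linear interpolation of the factorial. Our main result (Theorems~\ref{thm:rand-upper} and~\ref{thm:rand-lower}) is that
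\begin{equation}\label{eq:main}
R(n,t)=\Theta\left(\frac{\Phi(t)}{\min\{t^2,\;n-t+1\}}\right)\qquad\text{for all } 1<t\le n,
\end{equation}
with absolute implied constants. This covers the whole range, since a random ordering has ratio $n$ and uses no queries. For example, if $c\geq 2$ is an integer and $n\ge c^2$, then ratio $n/c$ costs $\Theta((c-2)!)$ queries.

Both bounds of~\cite{CR} have to be improved to obtain (\ref{eq:main}). Our algorithm exploits a rare event with a large payoff. It searches only $c-2$ agents exhaustively, and it samples a small fraction of the sequences of $c$ agents. If good sequences are common, it finds one. If they are rare, its best sample occasionally agrees with the optimal ordering, and can then be used to sort up to order $c^2$ further agents. The comparisons in this sorting may be ambiguous, but every ambiguity yields one more good sequence that could have been sampled. Tur\'an's theorem shows that these two effects balance. Our lower bound hides the optimal ordering in two layers, so that uncovering the first layer is worth only $O(c^2)$, rather than $n$.

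For deterministic algorithms, simpler arguments give
\[
D(n,t)=\Theta\left(\frac nt\cdot\Phi(t)\right)
\]
whenever $n/t$ is an integer or $t\le n^{1/3}$. For the remaining $t$, our deterministic bounds differ by a factor of $O(t^2)$, and we show that the formula can fail.

In particular, with $n^\alpha$ queries the best ratios are
\[
(1+o(1))\frac{n\ln\ln n}{\alpha\ln n}\quad\text{(randomized, $\alpha>0$)},\qquad
(1+o(1))\frac{n\ln\ln n}{(\alpha-1)\ln n}\quad\text{(deterministic, $\alpha>1$)}.
\]
Our deterministic algorithm can be made truthful with $O(n)$ times as many queries.

\subsection{Further related work}
We are not aware of an earlier improvement of the bounds in~\cite{CR} for general monotone valuations. For valuations defined by bipartite matchings, Caragiannis, Mehlhorn, and Rathi~\cite{CMR} find an optimal ordering with $O(n^5)$ queries, each of which also reveals the item picked. Filmus et al.~\cite{FKKY} prove a tight ratio of $\Theta(n/\log n)$ for randomized maximization of XOS set functions with value queries. Afshani et al.~\cite{AAD} study the query complexity of learning a hidden permutation from a different kind of feedback.

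We reuse several known ideas. The first search step of our randomized algorithm is {\sc Rand}, and our randomized lower bound builds on the hidden-ordering instances of~\cite{CR}. Splitting the input into blocks that are searched exhaustively is a standard technique for hereditary problems; see Halld\'orsson~\cite{H}. Our deterministic lower bound uses the deletion method~\cite{AS}.

\subsection{Roadmap}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:det} treats deterministic algorithms. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of (\ref{eq:main}), and Section~\ref{sec:truth} discusses truthfulness.

\section{Preliminaries}\label{sec:prelim}
We use the model of~\cite{CR}. A \emph{sequence} is an ordered list of distinct agents from $[n]$; it is an \emph{action sequence} if it contains all of them. We write $S'\le S$ if $S'$ results from $S$ by deleting agents. The part of $S$ that precedes agent $i$ is $S^i$, the restriction of $S$ to a set $C$ is $S_C$, and $S\|i$ is $S$ followed by $i$.

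Agent $i$ has a value $v_i(S)\ge0$ for every sequence $S$ of other agents, and one query reveals one such value. All instances are monotone, that is, $S'\le S$ implies $v_i(S')\ge v_i(S)$. The \emph{value} of a sequence is $\val(S)=\sum_{i\in S}v_i(S^i)$. The value of an action sequence is its \emph{social welfare}, and $\OPT$ is the maximum social welfare.

Formally, $R(n,t)$ is the least $q$ for which some randomized algorithm never makes more than $q$ queries and, on every $n$-agent instance, returns an action sequence of expected social welfare at least $\frac tn\OPT$. We define $D(n,t)$ in the same way for deterministic algorithms. Both are non-decreasing in $t$. As in~\cite{CR}, computation is free. Throughout, we write
\[
c=\lfloor t\rfloor,\qquad \eta=t-c,\qquad \Phi(t)=(1-\eta)\,c!+\eta\,(c+1)!=(1+c\eta)\,c!,\qquad G=\min\{t^2,n-t+1\}.
\]

To \emph{evaluate} a sequence is to make the queries that determine its value. To \emph{search} a set is to evaluate all its orderings. Evaluating the $r!$ orderings of a $k$-set that share a given prefix of length $k-r$ takes at most
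\begin{equation}\label{eq:cost}
k-r+\sum_{j=1}^r\frac{r!}{(r-j)!}\le k-r+e\cdot r!
\end{equation}
queries. In particular, a $k$-set can be searched with $e\cdot k!$ queries. Unless stated otherwise, our algorithms return an evaluated sequence of maximum value, followed by the remaining agents. We denote this maximum value by $V$. The social welfare of the output is at least $V$.

In the analysis of algorithms, we fix an optimal action sequence $\pi$ and call $a_i=v_i(\pi^i)$ the \emph{weight} of agent $i$. Let $a(C)=\sum_{i\in C}a_i$. Then $a([n])=\OPT$ and, by monotonicity,
\begin{equation}\label{eq:sorted}
\val(\pi_C)\ge a(C)\qquad\text{for every } C\subseteq[n].
\end{equation}

For lower bounds, call a non-empty family $\cF$ of sequences \emph{closed} if $S'\le S\in\cF$ implies $S'\in\cF$. It defines a monotone instance $I(\cF)$, in which $v_i(S)=1$ if $S\|i\in\cF$ and $v_i(S)=0$ otherwise. The social welfare of an action sequence is then the length of its longest prefix in $\cF$. Let $\cF_h$ consist of the members of $\cF$ of length at most $h$.

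\begin{lemma}\label{lem:list}
Fix a deterministic algorithm with at most $q$ queries and an integer $h\ge0$. For every closed family $\cF$, there is a list of at most $q+1$ sequences of length $h+1$, depending only on $\cF_h$, such that the algorithm has social welfare at most $h$ on $I(\cF)$ unless some listed sequence belongs to $\cF$.
\end{lemma}

\begin{proof}
Run the algorithm on $I(\cF_h)$. Consider its output and the sequences $S\|i$ for which it queries $v_i(S)$. For each of these that is longer than $h$, list its prefix of length $h+1$. If no listed sequence is in $\cF$, all these queries have the same answers in $I(\cF)$. The output is then the same too, and it has no prefix of length $h+1$ in $\cF$.
\end{proof}

We use two classical facts. By Tur\'an's theorem (see~\cite{AS}), a graph with $u$ vertices and $f$ edges has an independent set of size at least $u^2/(u+2f)$. By Hoeffding's inequality~\cite{Ho}, if $\ell$ elements are drawn without replacement from a set in which a fraction $p$ is marked, then the probability of drawing at most $(p-\varepsilon)\ell$ marked elements is at most $\exp(-2\varepsilon^2\ell)$.

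\section{The Query Complexity of Deterministic Algorithms}\label{sec:det}
Algorithm {\sc Blocks} has an integer parameter $\rho\in[n]$. It partitions the agents into $\rho$ blocks whose sizes differ by at most one, and searches each block.

\begin{theorem}\label{thm:det-upper}
Algorithm {\sc Blocks} makes at most $e\rho\,\Phi(n/\rho)$ queries and has approximation ratio at most $\rho$.
\end{theorem}

\begin{proof}
Let $t=n/\rho$. There are $(1-\eta)\rho$ blocks of size $c$ and $\eta\rho$ blocks of size $c+1$, so the query bound follows from (\ref{eq:cost}). Some block has weight at least $\OPT/\rho$, and (\ref{eq:sorted}) gives $V\ge\OPT/\rho$.
\end{proof}

\begin{theorem}\label{thm:det-lower}
For every real $t\in(1,n]$, we have $D(n,t)\ge \frac{n}{2t}\Phi(t)-1$.
\end{theorem}

\begin{proof}
Consider a deterministic algorithm with $q$ queries and ratio $\rho=n/t$, and let $0\le h<n$. Take the list of Lemma~\ref{lem:list} for the family of all sequences of length at most $h$. Let $\cF$ consist of the sequences that have no listed subsequence. This family is closed and contains all sequences of length at most $h$. Hence, the algorithm has social welfare at most $h$ on $I(\cF)$.

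A uniformly random action sequence has at most $(q+1)/(h+1)!$ listed subsequences in expectation. Deleting one agent from each of them leaves a member of $\cF$. Thus,
\[
\rho h\ge\OPT\ge n-\frac{q+1}{(h+1)!},\qquad\text{that is,}\qquad q+1\ge\rho\,(t-h)\,(h+1)!.
\]
The choice $h=c-1$ gives $q+1\ge\rho\,c!$. If $\eta>0$, the choice $h=c$ gives $q+1\ge\rho\eta\,(c+1)!$, and this is trivial if $\eta=0$. Averaging the two inequalities completes the proof.
\end{proof}

\begin{corollary}\label{cor:det}
If $n/t$ is an integer or $t\le n^{1/3}$, then $D(n,t)=\Theta\left(\frac nt\Phi(t)\right)$.
\end{corollary}

\begin{proof}
Only the upper bound for $t\le n^{1/3}$ needs an argument. Run {\sc Blocks} with $\rho=\lfloor n/t\rfloor\ge n/(2t)$. Then $n/\rho\le t+t/\rho\le t+2/t$. The right derivative of $\ln\Phi$ at $x$ is at most $x$, so $\Phi(n/\rho)\le e^6\,\Phi(t)$.
\end{proof}

For any $t$, one can search all $n$ cyclic intervals of $\lceil t\rceil$ agents, one of which has weight at least $\frac tn\OPT$. Hence $D(n,t)\le e\,n\lceil t\rceil!$, which is within a factor of $O(t^2)$ of the lower bound.

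Corollary~\ref{cor:det} does not extend to all $t$. Take $t=n-1$ and $h=n-2$ in the proof of Theorem~\ref{thm:det-lower}. If some sequence of length $n-1$ is not listed, the ratio is at least $\frac{n-1}{n-2}>\frac n{n-1}$. So $D(n,n-1)\ge n!-1$, whereas $\frac nt\Phi(t)=\Theta((n-1)!)$.

\begin{quote}\begin{mdframed}
{\bf Open Question 1:} What is the order of $D(n,t)$ when $t>n^{1/3}$ and $n/t$ is not an integer?
\end{mdframed}\end{quote}

\section{A Query-Optimal Randomized Algorithm}\label{sec:upper}
This section proves the upper bound in (\ref{eq:main}). We make no attempt to optimize constants.

\begin{theorem}\label{thm:rand-upper}
For every real $t\in(1,n]$, we have $R(n,t)=O(\Phi(t)/G)$.
\end{theorem}

When $G$ is bounded, a fractional version of {\sc Rand} suffices.

\begin{lemma}\label{lem:simple}
For every real $t\in(1,n]$, we have $R(n,t)=O(\Phi(t))$.
\end{lemma}

\begin{proof}
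If $\eta=0$, search a random $c$-set. Otherwise, choose a random $(c+1)$-set $T$ and search a random $c$-subset $T'$ of it. Independently of $T'$, choose $\lceil\eta(c+1)\rceil$ random agents of $T$, and evaluate all orderings of $T$ that start with one of them. By (\ref{eq:cost}), this takes $O(\Phi(t))$ queries. Given $T$ and $T'$, the sequence $\pi_T$ is evaluated with a fixed probability $p\ge\eta$. So $\Exp[V]\ge p\,\Exp[a(T)]+(1-p)\Exp[a(T')]=\frac{c+p}{n}\OPT$.
\end{proof}

From now on, we may therefore assume that $c$ and $n-c$ exceed a sufficiently large absolute constant. We use this in numerical estimates without further comment. We may also assume that
\begin{equation}\label{eq:eta}
1/c\le\eta\le1/4.
\end{equation}
Indeed, if $\eta>1/4$, first round $t$ up to an integer. Then, if $\eta<1/c$, raise $t$ to $c+1/c$. These steps change $\Phi(t)$ and $G$ by constant factors only.

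\subsection{The algorithm}
We use the constants $M=\lceil e^{15}\rceil+1$, $\kappa=10^{-5}$, and $L=48(M+1)/\kappa$, and the parameters
\[
m=\min\{c,n-c\},\quad N=\min\left\{n-c+m,\left\lfloor \frac{c^2}{100}\right\rfloor\right\},\quad
s=\left\lceil\frac{6N}{m-2}\right\rceil,\quad g=\left\lfloor\frac m{10}\right\rfloor.
\]
Note that either $m=c$, or $m<c$ and $N=2m$. In both cases,
\begin{equation}\label{eq:param}
2m\le N\le \frac{c^2}{100},\qquad N\ge \frac{G}{101},\qquad s\le\frac{7N}m\le\min\left\{\frac N6,\frac{7c}{100}\right\}.
\end{equation}
Let $r$ be the least integer with $r!\ge c$. Then $r!\le c^2$ and $r=O(\ln c)$. Finally, let $\lambda_c=1$ and $\lambda_{c+1}=\eta$.

Algorithm {\sc Grow} first selects two disjoint sets of agents uniformly at random: a \emph{core} $K$ of size $c-m$ and a \emph{pool} $Q$ of size $N$. (The core is empty when $n\ge2c$.) A set $T$ is \emph{admissible} if $K\subseteq T\subseteq K\cup Q$. A \emph{$k$-batch} $\beta=(T,P)$ is given by an admissible $k$-set $T$ and a sequence $P$ of $k-r$ agents of $T$. Its members are the $r!$ orderings of $T$ with prefix $P$, and its value is the maximum value of a member. Batches let us evaluate sequences with $O(1)$ queries each on average. The algorithm continues as follows.

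\begin{enumerate}
\item Search $M$ independent, uniformly random admissible sets $H_1,\dots,H_M$ of size $c-2$.
\item For each $k\in\{c,c+1\}$, draw $b_k=\left\lceil\frac{L\lambda_k\,k!}{N\cdot r!}\right\rceil$ independent, uniformly random $k$-batches and evaluate their members.
\item For each $k\in\{c,c+1\}$, take one drawn $k$-batch of maximum value. Call {\sc Extend}$(\sigma)$ for every sequence $\sigma$ that results from one of its members by deleting two pool agents.
\end{enumerate}

For an ordering $\sigma$ of a set $C$, procedure {\sc Extend}$(\sigma)$ does the following.
\begin{enumerate}
\item[(a)] Evaluate all sequences that result from inserting either two or $g$ agents of $Q\setminus C$ into $\sigma$, at arbitrary positions.
\item[(b)] Go through every value $y$ of a two-agent insertion and every $s$-set $Z'\subseteq Q$. Put $A=Q\setminus(C\cup Z')$, and let $\Pi$ be the set of all orderings $\tau$ of $C\cup A$ such that
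\[
\tau_C=\sigma\quad\text{and}\quad \val(\tau_{C\cup\{i,j\}})\ge y\ \text{ for all distinct } i,j\in A.
\]
If $\Pi\neq\emptyset$, choose a largest set $W\subseteq A$ such that all members of $\Pi$ have the same restriction to $C\cup W$, and evaluate this restriction.
\end{enumerate}
The sets $\Pi$ and $W$ are computed from the answers in (a), without further queries.

\begin{lemma}\label{lem:queries}
Algorithm {\sc Grow} makes $O(\Phi(t)/N)$ queries.
\end{lemma}

\begin{proof}
Step 1 takes $O((c-2)!)=O(c!/N)$ queries. By (\ref{eq:cost}), a batch takes at most $4\cdot r!$ queries, so step 2 takes $O(\Phi(t)/N+c^2)$.

Step 3 makes $c^{O(1)}$ calls. Each call evaluates at most $c^{O(1)}+(2cN)^g\le c^{O(1)}+c^{0.3c}$ sequences in (a), and at most $c^{O(1)}N^s\le c^{0.14c+O(1)}$ sequences in (b). All of them have length at most $c^2$. So step 3 takes at most $c^{0.3c+O(1)}=O((c-2)!)$ queries.
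\end{proof}

\subsection{Bounding the social welfare}
Fix $K$ and $Q$. Probabilities and expectations below are conditional on this choice. Let $\mu=a(Q)/N$, let $Z$ consist of $s$ pool agents of smallest weight, and let $\theta$ be the largest weight in $Z$. Every agent of $Q\setminus Z$ then has weight at least $\theta$. Put $a^*=\max_j a(H_j)$. By (\ref{eq:sorted}), $V\ge a^*$.

The next lemma shows that it suffices to gain $(2+\eta)\theta$ over $a^*$ in expectation.

\begin{lemma}\label{lem:select}
$\Exp[a^*]+(2+\eta)\theta\ge a(K)+(m+\eta)\mu$.
\end{lemma}

\begin{proof}
Let $\nu=\Exp[a(H_j)]=a(K)+(m-2)\mu$. If $\theta\ge\mu$, the claim follows from $\Exp[a^*]\ge\nu$. So assume $\theta<\mu$. It suffices to show that $\Exp[a^*]\ge\nu+3(\mu-\theta)$.

The average weight in $Q\setminus Z$ is at least $\frac{N\mu-s\theta}{N-s}\ge\mu+\frac sN(\mu-\theta)$. By the choice of $s$,
\[
\Exp[a(H_j)\mid H_j\cap Z=\emptyset]\ge\nu+6(\mu-\theta).
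\]
Moreover, by (\ref{eq:param}),
\[
\Pr[H_j\cap Z=\emptyset]=\prod_{i=0}^{m-3}\left(1-\frac s{N-i}\right)\ge\left(1-\frac{14}m\right)^m\ge e^{-15}.
\]
Let $J$ be the first index $j<M$ with $H_j\cap Z=\emptyset$, and let $J=M$ if there is none. Then $\Pr[J<M]\ge1-1/e>1/2$ and $\Exp[a(H_J)\mid J=M]=\nu$. Hence $\Exp[a^*]\ge\Exp[a(H_J)]\ge\nu+3(\mu-\theta)$.
\end{proof}

For $k\in\{c,c+1\}$, let $X_k$ be the maximum value of a drawn $k$-batch. Define a target and the probability of missing it by
\[
Y_k=a^*+(k-c+2)\theta,\qquad \delta_k=\Pr[X_k<Y_k].
\]
The key lemma says that the more often step 2 misses the target, the more the algorithm overshoots it in expectation. We write $x^+=\max\{x,0\}$.

\begin{lemma}\label{lem:gain}
For $k\in\{c,c+1\}$, we have $\Exp[(V-Y_k)^+]\ge4\lambda_k\theta\left(\delta_k-\frac1{4c}\right)$.
\end{lemma}

We prove it in the next subsection, after deriving the theorem.

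\begin{proof}[Proof of Theorem~\ref{thm:rand-upper}]
The query bound follows from Lemma~\ref{lem:queries} and (\ref{eq:param}). Let $\Delta=\Exp[(V-Y_c)^+]$. Lemma~\ref{lem:gain} for $k=c$ and (\ref{eq:eta}) give
\[
\Delta\ge4\theta\delta_c-\eta\theta.
\]
Since $Y_{c+1}=Y_c+\theta$ and $V\geq X_{c+1}$, we have $(V-Y_c)^+\ge\theta\,\one\{X_{c+1}\ge Y_{c+1}\}+(V-Y_{c+1})^+$. So Lemma~\ref{lem:gain} for $k=c+1$ and $4\eta\le1$ give
\[
\Delta\ge\theta(1-\delta_{c+1})+4\eta\theta\left(\delta_{c+1}-\frac1{4c}\right)\ge3\eta\theta.
\]
Averaging, we get $\Delta\ge2\theta\delta_c+\eta\theta$. Now, $V\ge a^*=Y_c-2\theta$ always holds, and $V\ge Y_c$ holds whenever $X_c\ge Y_c$. Therefore,
\[
\Exp[V]\ge\Exp[Y_c]-2\theta\delta_c+\Delta\ge\Exp[a^*]+(2+\eta)\theta\ge a(K)+(m+\eta)\mu,
\]
by Lemma~\ref{lem:select}. Over the choice of $K$ and $Q$, the right-hand side has expectation $(c-m+m+\eta)\OPT/n=\frac tn\OPT$.
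\end{proof}

\subsection{The gain from extensions}
We now prove Lemma~\ref{lem:gain}. Fix $k\in\{c,c+1\}$, and let $m_k=m+k-c$ be the number of pool agents in an admissible $k$-set. In this subsection, a batch is a $k$-batch. There are $B=\binom N{m_k}k!/r!$ of them.

A \emph{context} is an admissible set $C$ of size $k-2$. For a context $C$, put
\[
y(C)=a(C)+2\theta,\qquad A(C)=Q\setminus(C\cup Z).
\]
By (\ref{eq:param}), $|A(C)|\ge N/3\geq g$. By (\ref{eq:sorted}),
\begin{equation}\label{eq:pair}
\val(\pi_{C\cup\{i,j\}})\ge y(C)\qquad\text{for all distinct } i,j\in A(C).
\end{equation}
Consider the iteration of (b) in {\sc Extend}$(\pi_C)$ in which $Z'=Z$ and $y$ is the smallest value of a two-agent insertion that is at least $y(C)$. Denote its sets by $\Pi(C)$ and $W(C)$. By (\ref{eq:pair}), we have $\pi_{C\cup A(C)}\in\Pi(C)$. So this iteration evaluates $\pi_{C\cup W(C)}$, whose value is at least $a(C)+\theta|W(C)|$. Also, (a) evaluates $\pi_{C\cup W'}$ for every $g$-set $W'\subseteq A(C)$, and this value is at least $a(C)+\theta g$. Define
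\[
\Gamma(C)=\tfrac12\max\{g,|W(C)|\},
\]
and note that $\Gamma(C)\ge m/25\geq 2$. We have shown that
\begin{equation}\label{eq:extend}
V\ge a(C)+2\theta\,\Gamma(C)\ge y(C)+\theta\,\Gamma(C)\qquad\text{whenever {\sc Extend}$(\pi_C)$ is called.}
\end{equation}

Say that a batch \emph{serves} $C$ if it has a member $S$ with $\pi_C\le S$ and $\val(S)\ge y(C)$. Let $F(y)=\Pr[X_k<y]$, which is non-decreasing, and define
\[
w(C)=\Pr[Y_k\le y(C)]\cdot F(y(C)).
\]
The next two lemmas relate $w$ to the two sides of Lemma~\ref{lem:gain}. An empty maximum is zero.

\begin{lemma}\label{lem:best}
$\displaystyle \Exp[(V-Y_k)^+]\ge\frac{\theta\, b_k}B\sum_\beta\ \max_{C:\ \beta\text{ serves }C}w(C)\Gamma(C)$.
\end{lemma}

\begin{proof}
For every batch $\beta$ that serves some context, fix a maximizing context $C_\beta$. For $j\in[b_k]$, let $\mathcal E_{j,\beta}$ be the event that the $j$-th draw is $\beta$, all other draws have value below $y(C_\beta)$, and $Y_k\le y(C_\beta)$. These three conditions are independent, and the second has probability at least $F(y(C_\beta))$. So $\Pr[\mathcal E_{j,\beta}]\ge w(C_\beta)/B$.

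On $\mathcal E_{j,\beta}$, the $j$-th draw has strictly larger value than all others. Hence, the events are pairwise disjoint. Moreover, on $\mathcal E_{j,\beta}$, step 3 calls {\sc Extend}$(\pi_{C_\beta})$, so $V-Y_k\ge\theta\,\Gamma(C_\beta)$ by (\ref{eq:extend}). Summing over $j$ and $\beta$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:weight}
The average of $w(C)$ over all contexts is at least $\frac{\delta_k}{2(M+1)}$.
\end{lemma}

\begin{proof}
Let $H_0$ be a further independent, uniformly random admissible $(c-2)$-set, and put $Y'=a(H_0)+(k-c+2)\theta$. If $k=c$, let $C=H_0$. If $k=c+1$, let $C=H_0\cup\{i\}$ for a uniformly random $i\in Q\setminus H_0$; by (\ref{eq:param}), $i\notin Z$ with probability at least $1/2$. In both cases, $C$ is a uniformly random context and, given $H_0,\dots,H_M$, we have $y(C)\ge Y'$ with probability at least $1/2$. Hence,
\[
\Exp[w(C)]\ge\frac12\,\Exp\big[\one\{Y_k\le Y'\}\,F(Y')\big]\ge\frac{\Exp[F(\max\{Y',Y_k\})]}{2(M+1)}\ge\frac{\Exp[F(Y_k)]}{2(M+1)}.
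\]
The second inequality holds by symmetry, because $Y_k\le Y'$ means that $H_0$ has maximum weight among $H_0,\dots,H_M$. Finally, $\Exp[F(Y_k)]=\delta_k$, since $X_k$ and $Y_k$ are independent.
\end{proof}

We need to discard a few contexts. If $m<c$, we call every context \emph{typical}. If $m=c$, the core is empty. In this case, we call the last $\lfloor N/8\rfloor$ agents of $\pi_Q$ \emph{late}, and a context is \emph{typical} if it contains at least $r$ late agents. At least a ninth of the pool is late, and $r\le(k-2)/18$. So, by Hoeffding's inequality, the fraction of contexts that are not typical is at most
\begin{equation}\label{eq:atypical}
\exp\left(-\frac{2(k-2)}{18^2}\right)\le\frac1{8c(M+1)}.
\end{equation}

The next lemma divides each batch among the contexts it serves. Contexts with a short extension receive more.

\begin{lemma}\label{lem:shares}
There are numbers $x(\beta,C)\ge0$, which vanish unless $\beta$ serves $C$, such that $\sum_Cx(\beta,C)\le3$ for every batch $\beta$, and
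\[
\Gamma(C)\sum_\beta x(\beta,C)\ge\kappa\,\frac{N^3}{m^2}\qquad\text{for every typical context } C.
\]
\end{lemma}

\begin{proof}
An \emph{inversion} of a sequence is a pair of its agents that it orders differently from $\pi$. If $\beta=(T,P)$ serves $C$, let $x(\beta,C)$ be the sum of the following terms:
\begin{enumerate}
\item[(i)] $1/m^2$, always;
\item[(ii)] $1/(3c)$, if $\pi_T$ is not a member of $\beta$;
\item[(iii)] $1$, if $P$ has exactly one inversion and this is the pair $T\setminus C$.
\end{enumerate}
We claim that, for a fixed batch, each term sums to at most $1$ over the contexts. For (i), the batch serves at most $\binom{m_k}2\le m^2$ contexts. For (iii), the batch determines $C$. For (ii), consider the first position at which $P$ and $\pi_T$ differ. The agent of $P$ and the agent of $\pi_T$ in this position form an inversion in every member of $\beta$. A context served by $\beta$ must omit one of them, so there are at most $2k\le3c$ such contexts.

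Now fix a typical context $C$. Below, we associate with a pair $\{i,j\}\subseteq A(C)$ batches on the set $C\cup\{i,j\}$, so different pairs give different batches. By (\ref{eq:pair}), every such pair gives a batch that serves $C$, and hence contributes term (i).

If $m<c$, then $\Gamma(C)\ge m/25=N/50$, and there are $\binom{|A(C)|}2\ge N^2/20$ pairs. Term (i) alone gives the bound $N^3/(1000m^2)$.

So assume that $m=c$. Let $E$ be the set of agents in $A(C)$ that are not late. Then $|E|\ge N/3-N/8\ge N/5$. Since $C$ contains $r$ late agents,
\begin{equation}\label{eq:early}
\text{any two agents } i,j\in E \text{ are among the first } k-r \text{ agents of } \pi_{C\cup\{i,j\}}.
\end{equation}
Call $i\in E$ \emph{loose} if $\tau_{C\cup\{i\}}\ne\pi_{C\cup\{i\}}$ for some $\tau\in\Pi(C)$. We distinguish two cases.

\smallskip\noindent
\emph{Case 1: at least $N/10$ agents are loose.} Let $i$ and $j$ be two loose agents, put $T=C\cup\{i,j\}$, and let $\tau\in\Pi(C)$ witness that $i$ is loose. By the definition of $\Pi(C)$, the batch containing $\tau_T$ serves $C$. This batch does not contain $\pi_T$. Indeed, by (\ref{eq:early}), agent $i$ has the same predecessors in all members of the batch of $\pi_T$, but she has different predecessors in $\tau_T$. So each of the at least $N^2/300$ pairs of loose agents contributes term (ii). As $N\le c^2$,
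\[
\Gamma(C)\sum_\beta x(\beta,C)\ge\frac c{25}\cdot\frac{N^2}{300}\cdot\frac1{3c}\ge\kappa N^2\ge\kappa\,\frac{N^3}{c^2}.
\]

\smallskip\noindent
\emph{Case 2: the set $U$ of agents in $E$ that are not loose has size $u\ge N/10$.} Define a graph on $U$ by joining $i$ and $j$ if they form an inversion in some $\tau\in\Pi(C)$. Let $f$ be its number of edges. If $U'$ is an independent set, all members of $\Pi(C)$ agree with $\pi$ on $C\cup U'$. By Tur\'an's theorem,
\[
\Gamma(C)\ge\frac{|W(C)|}2\ge\frac{u^2}{2(u+2f)}.
\]
Consider an edge $\{i,j\}$ with witness $\tau$, and put $T=C\cup\{i,j\}$. Neither agent is loose, so $\{i,j\}$ is the only inversion of $\tau_T$. Thus, $\tau_T$ results from $\pi_T$ by exchanging the adjacent agents $i$ and $j$. By (\ref{eq:early}), both lie in its first $k-r$ positions. The batch containing $\tau_T$ therefore serves $C$ and contributes term (iii). Together with term (i) and $u\le c^2$, this gives
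\[
\sum_\beta x(\beta,C)\ge\frac1{c^2}\binom u2+f\ge\frac{u}{4c^2}\,(u+2f).
\]
The product of the last two bounds is $u^3/(8c^2)\ge\kappa N^3/c^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
We may assume that $\delta_k>\frac1{4c}$. By Lemma~\ref{lem:shares},
\[
\sum_\beta\ \max_{C:\ \beta\text{ serves }C}w(C)\Gamma(C)\ge\frac13\sum_\beta\sum_Cx(\beta,C)w(C)\Gamma(C)\ge\frac{\kappa N^3}{3m^2}\sum_{C\text{ typical}}w(C).
\]
By Lemma~\ref{lem:weight}, (\ref{eq:atypical}), and $w\le1$,
\[
\sum_{C\text{ typical}}w(C)\ge\binom N{m_k-2}\frac{\delta_k-\frac1{4c}}{2(M+1)}.
\]
Furthermore,
\[
\frac{b_k}B\binom N{m_k-2}\ge\frac{L\lambda_k}N\cdot\frac{m_k(m_k-1)}{(N-m_k+2)(N-m_k+1)}\ge\frac{L\lambda_km^2}{2N^3}.
\]
Substituting into Lemma~\ref{lem:best}, we obtain
\[
\Exp[(V-Y_k)^+]\ge\frac{L\kappa}{12(M+1)}\,\lambda_k\theta\left(\delta_k-\frac1{4c}\right)=4\lambda_k\theta\left(\delta_k-\frac1{4c}\right).\qedhere
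\]
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}
We now show that the bound of Theorem~\ref{thm:rand-upper} is best possible, even for binary valuations.

\begin{theorem}\label{thm:rand-lower}
For every real $t\in(1,n]$, we have $R(n,t)\ge\Phi(t)/(64G)$.
\end{theorem}

The theorem rests on the following lemma. The first of its two distributions is a variant of the one in~\cite{CR}. The second removes the dependence on $n$.

\begin{lemma}\label{lem:hard}
Let $2\le k\le n$ and $q+1\le k!$. For every randomized algorithm with at most $q$ queries, there is an instance with $\OPT=n$ on which its expected social welfare is at most
\[
k-1+\min\{4k^2,\;n-k+1\}\cdot\frac{q+1}{k!}.
\]
\end{lemma}

\begin{proof}
By Yao's principle~\cite{Y}, it suffices to give, for each term of the minimum, a distribution over instances on which the bound holds for every deterministic algorithm with at most $q$ queries. Fix such an algorithm, and denote its social welfare by $X$.

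For the first distribution, choose an action sequence $\pi$ uniformly at random. Let $\cF$ consist of all sequences shorter than $k$ and all subsequences of $\pi$. A fixed sequence of length $k$ belongs to $\cF$ with probability $1/k!$. Lemma~\ref{lem:list} with $h=k-1$ gives $\Pr[X\ge k]\le(q+1)/k!$. As $X\le n$, the bound with $n-k+1$ follows.

For the second distribution, give the agents independent uniform labels $z_i\in[0,1)$, and let $\pi$ order them by increasing label. The \emph{color} of agent $i$ is $\lfloor k^2z_i\rfloor$. Let $\cF$ consist of
\begin{itemize}
\item all sequences shorter than $k$,
\item all sequences of length at most $2k^2$ whose colors are non-decreasing, and
\item all subsequences of $\pi$.
\end{itemize}
This family is closed, and $\OPT=n$. We bound the tail of $X$ in three ranges.

First, a fixed sequence of length $k$ is in $\cF$ exactly when its colors are non-decreasing. This has probability
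\[
\binom{k^2+k-1}k k^{-2k}=\frac1{k!}\prod_{j=0}^{k-1}\left(1+\frac j{k^2}\right)\le\frac{\sqrt e}{k!}.
\]
So Lemma~\ref{lem:list} with $h=k-1$ gives $\Pr[X\ge k]\le\sqrt e\,(q+1)/k!$.

Second, condition on all colors, which determine $\cF_{2k^2}$. The orders of the color classes in $\pi$ are still independent and uniform. A fixed sequence of length $2k^2+1$ is in $\cF$ only if it is a subsequence of $\pi$. If it has $n_j$ agents of color $j$, the conditional probability of this is at most
\[
\prod_{j=0}^{k^2-1}\frac1{n_j!}\le\prod_{j=0}^{k^2-1}2^{1-n_j}\le2^{-k^2}.
\]
So Lemma~\ref{lem:list} with $h=2k^2$ gives $\Pr[X>2k^2]\le(q+1)2^{-k^2}$.

Third, all answers are binary, so the algorithm has at most $2^q$ possible outputs. For $\ell>2k^2$, the event $X\ge\ell$ requires the first $\ell$ agents of one of them to form a subsequence of $\pi$. Hence $\Pr[X\ge\ell]\le2^q/\ell!\le2^{q+1-\ell}$.

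We apply the first bound for $k\le\ell\le2k^2$, the second for the next $k!$ values of $\ell$, and the third for all larger $\ell$. As $q+1\le k!$, we get
\[
\Exp[X]=\sum_{\ell\ge1}\Pr[X\ge\ell]\le k-1+2\sqrt e\,k^2\,\frac{q+1}{k!}+k!\,(q+1)\,2^{-k^2}+2^{-2k^2}.
\]
Since $(k!)^2\le2^{k^2}$, each of the last two terms is at most $(q+1)/k!$. Finally, $2\sqrt e\,k^2+2\le4k^2$ for $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand-lower}]
Let $q=R(n,t)$, and let $k\in\{c,c+1\}$ satisfy $2\le k\le n$. Then $\min\{4k^2,n-k+1\}\le16G$. Either $q+1>k!$, or Lemma~\ref{lem:hard} gives $t\le k-1+16G(q+1)/k!$. In both cases,
\[
q+1\ge\frac{\min\{1,t-k+1\}\cdot k!}{16G}.
\]
This is also trivially true in the excluded cases $k=c=1$ and $k=c+1=n+1$. Hence,
\[
q+1\ge\frac{\max\{c!,\;\eta\,(c+1)!\}}{16G}\ge\frac{\Phi(t)}{32G}.
\]
It remains to see that $q\ge1$. An algorithm without queries puts some agent $i$ first with probability at most $1/n$. If $v_i(\emptyset)=1$ and all other values are zero, its ratio is at least $n>n/t$.
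\end{proof}

Our bounds give the leading constant for every polynomial query budget.

\begin{corollary}\label{cor:poly}
For every constant $\alpha>0$, the best approximation ratio of randomized algorithms with $n^\alpha$ queries is $(1+o(1))\frac{n\ln\ln n}{\alpha\ln n}$. For every constant $\alpha>1$, the best ratio of deterministic algorithms with $n^\alpha$ queries is $(1+o(1))\frac{n\ln\ln n}{(\alpha-1)\ln n}$.
\end{corollary}

\begin{proof}
Let $t=\gamma\ln n/\ln\ln n$ for a constant $\gamma>0$. Then $\Phi(t)=n^{\gamma+o(1)}$. Theorems~\ref{thm:rand-upper} and~\ref{thm:rand-lower} give $R(n,t)=n^{\gamma+o(1)}$, and Corollary~\ref{cor:det} gives $D(n,t)=n^{1+\gamma+o(1)}$. The claims follow because both functions are non-decreasing in $t$.
\end{proof}

\section{Truthful Implementation}\label{sec:truth}
Suppose now that the agents answer queries strategically and can be charged payments. The utility of an agent is her value minus her payment. A mechanism is \emph{truthful} if answering honestly maximizes the utility of each agent, whatever the others report. With polynomially many queries, the deterministic truthful mechanism {\sc Det+} of~\cite{CR} attains ratio $\varepsilon n$. It maximizes the social welfare over a fixed range of outcomes and charges VCG payments (see also~\cite{NR}). Applied to our blocks, the same construction gives the optimal order.

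\begin{theorem}
For every integer $\rho\in[n]$, there is a deterministic truthful mechanism with approximation ratio at most $\rho$ that computes its outcome and payments with at most $n\rho\,\Phi(n/\rho)$ queries. In particular, polynomially many queries suffice for ratio $O(n\ln\ln n/\ln n)$.
\end{theorem}

\begin{proof}
Take the partition used by {\sc Blocks}. Let $\mathcal R$ consist of the action sequences that start with an ordering of one block and continue with the other agents in increasing order. Then $|\mathcal R|\le\rho\,\Phi(n/\rho)$. The mechanism evaluates all of $\mathcal R$ and returns a member $\sigma$ of maximum reported social welfare. The ratio follows as in Theorem~\ref{thm:det-upper}. In terms of the reported values, agent $i$ pays
\[
\max_{S\in\mathcal R}\sum_{j\ne i}v_j(S^j)-\sum_{j\ne i}v_j(\sigma^j),
\]
which requires no further queries. The first term does not depend on her answers. Up to this term, her utility is her true value for $\sigma$ plus the reported values of the others. When she answers honestly, the mechanism maximizes exactly this quantity over $\mathcal R$.
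\end{proof}

This argument does not apply to {\sc Grow}, whose set of evaluated sequences depends on the answers.

\begin{quote}\begin{mdframed}
{\bf Open Question 2:} Can a truthful mechanism attain ratio $n/t$ with $O(R(n,t))$ queries, for all $n$ and $t$?
\end{mdframed}\end{quote}

\end{document}
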